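\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{The sharp Nikolskii inequality in Paley--Wiener spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $0<p<q<\infty$, Nikolskii's inequality bounds the $L^q$ norm of a function of
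exponential type at most $\pi$ by its $L^p$ norm. We prove that, for all such $p$
and $q$, the extremal function is unique up to translation and scalar
multiplication, that it is even with real simple zeros, and that the quotient of
the two norms has no other local maxima. We identify both the extremal and the
sharp constant by means of an explicit convex problem: minimize the Dirichlet
integral in the plane subject to obstacles on a line and on a family of half-lines.
The logarithm of the extremal is the Riemann map onto the complement of the contact
set, and the constant is read off from the minimizer at infinity. We obtain the
corresponding results for trigonometric polynomials of every degree, and we find
all extremals for spectra in a cube in every dimension.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $PW^p$ be the space of entire functions of exponential type at most $\pi$ whose
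restrictions to the real line lie in $L^p(\R)$. For $0<p<q\le\infty$, we write
$\mathscr C_{p,q}$ for the least constant $C$ in Nikolskii's inequality \cite{Nik}
\begin{equation}\label{eq:nik}
 \|f\|_q\le C^{\frac1p-\frac1q}\|f\|_p,\qquad f\in PW^p.
\end{equation}
With this normalization, $\mathscr C_{p,\infty}$ is the point evaluation constant
$\mathscr C_p$ of Brevig, Chirre, Ortega-Cerd\`a, and Seip \cite{BCOS}. When
$q=\infty$, translation invariance allows one to replace $\|f\|_\infty$ by the
linear functional $f(0)$, and the problem becomes convex for $p\ge1$. No such
reduction exists when $q$ is finite. The problem is then nonconvex for every $p$,
and it is not even clear that an extremal function may be taken to be real or even.

Our first result describes the extremals for all finite $q$.

\begin{theorem}\label{thm:main}
Let $0<p<q<\infty$. There is a function
\[
 \varphi_{p,q}(z)=\prod_{n=1}^\infty\Big(1-\frac{z^2}{\tau_n^2}\Big),
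 \qquad 0<\tau_1<\tau_2<\cdots,
\]
in $PW^p$ such that equality holds in \eqref{eq:nik} with $C=\mathscr C_{p,q}$ if
and only if $f(z)=c\,\varphi_{p,q}(z-a)$ with $c\in\CC$ and $a\in\R$. The quotient
$\|f\|_q/\|f\|_p$ has no other local maxima on $PW^p\setminus\{0\}$. The maxima of
$|\varphi_{p,q}|$ on $[-\tau_1,\tau_1]$, $[\tau_1,\tau_2]$, $[\tau_2,\tau_3],\ldots$
form a strictly decreasing sequence.
\end{theorem}

Our second result identifies $\varphi_{p,q}$ and $\mathscr C_{p,q}$ through a convex
problem in which no entire functions appear. For $w=\xi+i\eta$, set
\begin{equation}\label{eq:psi}
 \psi(w)=\psi(\xi)\coloneqq\frac{e^{p\xi}}p-\frac{e^{q\xi}}q,
 \qquad \Gamma\coloneqq(-\infty,0]+i\pi\Z .
\end{equation}
We call a bounded continuous function $U\colon\CC\to\R$ \emph{admissible} if its
distributional gradient is in $L^2$ and
\begin{equation}\label{eq:obstacles}
 U\ge\psi\quad\text{on }\R,\qquad U\le\psi\quad\text{on }\Gamma .
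\end{equation}

\begin{theorem}\label{thm:constant}
Let $0<p<q<\infty$. Exactly one admissible function $V$ minimizes
$\iint|\nabla U|^2\dd\xi\dd\eta$, and
\begin{equation}\label{eq:constant}
 \frac1{\mathscr C_{p,q}}=\frac{pq}{q-p}\lim_{\xi\to+\infty}\xi V(\xi).
\end{equation}
The contact set $\Lambda\coloneqq\{w\in\R\cup\Gamma:V(w)=\psi(w)\}$ is a union of
half-lines $(-\infty,y_j]-i\pi j$, $j\in\Z$, where $y_{-j}=y_j$ and
$y_0>0>y_1>y_2>\cdots$. We have
\[
 \varphi_{p,q}=e^{\omega-y_0},
\]
where $\omega$ is the conformal map of the upper half-plane onto
$\CC\setminus\Lambda$ with $\omega(0)=y_0$ and $\omega(iy)\sim\pi y$ as
$y\to+\infty$.
\end{theorem}

The proof applies equally to the periodic problem. Let $\mathscr C_{p,q}(N)$ be the
least $C$ such that $\|P\|_q\le C^{1/p-1/q}\|P\|_p$ for all polynomials $P$ of
degree at most $N$, the norms being taken with respect to normalized arc length on
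the unit circle. The case $N=2n$ is Nikolskii's inequality for trigonometric
polynomials of degree $n$.

\begin{theorem}\label{thm:circle}
Let $0<p<q<\infty$ and $N\ge1$. Up to rotation and scalar multiplication, the
quotient $\|P\|_q/\|P\|_p$ has exactly one local maximizer among the nonzero
polynomials of degree at most $N$. It has $N$ simple zeros on the unit circle, placed
symmetrically about a diameter. Moreover,
\begin{equation}\label{eq:constantN}
 \frac1{\mathscr C_{p,q}(N)}=\frac{pq}{q-p}\lim_{\xi\to+\infty}V_N(\xi),
\end{equation}
where $V_N$ is the unique solution of the minimization problem of
Theorem~\ref{thm:constant} with $\CC$ replaced by the cylinder $\CC/i\pi N\Z$.
\end{theorem}

Earlier work on the sharp form of \eqref{eq:nik} is concerned almost entirely with
$q=\infty$; see Gorbachev's survey \cite{GorSurvey}. Here $\mathscr C_2=1$, and the
case $p=1$, first studied by H\"ormander and Bernhardsson \cite{HB}, was solved by
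Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip \cite{BORS}. Their solution has been
extended to higher dimensions in \cite{GoRaRa,GorDim}. For general $p$, the zeros of
the point evaluation extremals were shown to be real in \cite{BCOS}. Bondarenko,
Ortega-Cerd\`a, and Seip \cite{BOS} found their complete asymptotic expansion for
$1<p<\infty$ and announced uniqueness of the extremal for $0<p<1$. Their paper is
the starting point of the present one.

For finite $q$, the standard estimate is
$\mathscr C_{p,q}\le\mathscr C_p\le\lceil p/2\rceil$. The only pair for which we know
of a detailed study of the extremal is $(p,q)=(2,4)$. This is a problem about
autocorrelations, for which Garsia, Rodemich, and Rumsey \cite{GRR} computed
$\mathscr C_{2,4}=0.68698\ldots$. Ganzburg \cite{Ganzburg} points out, in a more
general setting, that the sharp constants for real and for complex functions are not
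known to agree when $q<\infty$. Theorems~\ref{thm:main} and~\ref{thm:circle} show that
they do agree for \eqref{eq:nik} and for trigonometric polynomials. We stress that
\eqref{eq:constant} characterizes the constant; we do not claim an expression in
terms of classical special functions.

We record two consequences. The first says that, in the mean, the extremals decay
like $|x|^{-2/p}$ whatever the value of $q$. It is the counterpart for finite $q$ of
the formula \cite[(1.5)]{BOS} for $\mathscr C_p$.

\begin{corollary}\label{cor:decay}
For $0<p<q<\infty$,
\[
 \lim_{T\to\infty}\frac1T\int_0^Tx^2|\varphi_{p,q}(x)|^p\dd x
 =\frac1{\pi^2}\Big(\frac1p-\frac1q\Big)\|\varphi_{p,q}\|_p^p .
\]
\end{corollary}

The second concerns the multivariate setting of Nikolskii's original paper.

\begin{corollary}\label{cor:cube}
Let $0<p<q<\infty$, and let $f\in L^p(\R^d)$ be an entire function of exponential
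type at most $\pi$ in each variable. Then
$\|f\|_q\le\mathscr C_{p,q}^{\,d(1/p-1/q)}\|f\|_p$, with equality if and only if
$f(z)=c\prod_{n=1}^d\varphi_{p,q}(z_n-a_n)$ with $c\in\CC$ and $a\in\R^d$.
\end{corollary}

We now outline the proofs. Call $f\ne0$ \emph{normalized} if $\int|f|^p=\int|f|^q$.
This can always be arranged by scalar multiplication, and it gives the level $|f|=1$
a special role. The first step is the following lemma, which we prove in
Section~\ref{sec:local} together with its periodic version.

\begin{lemma}\label{lem:arch}
A normalized local maximizer of $\|f\|_q/\|f\|_p$ is a unimodular constant times a
real entire function of type exactly $\pi$ whose zeros are real and simple. Exactly
one of the local maxima of $|f|$ on $\R$ is larger than $1$, and the others are
smaller than $1$.
\end{lemma}

The last assertion comes from a second variation. It was discovered in
\cite[Lemma~3.1]{BOS} that the Jacobian of the orthogonality relations for $q=\infty$
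is diagonal when the zeros are used as coordinates. We find a similar phenomenon for
finite $q$, provided that we vary the critical values instead of the zeros. We do so
by a Loewner flow, of which the deformation in the proof of \cite[Lemma~3.4]{BOS} is
a special case. Critical values of slit maps also serve as diagonalizing coordinates
in the work of Gibbons and Tsarev \cite{GT}. A different second variation was used
by Abreu and Speckbacher \cite{AS} to prove connectedness of an optimal set in the
Donoho--Stark problem.

The second step, in Section~\ref{sec:obstacle}, is global. We take the Poisson
integral of $|f|^p/p-|f|^q/q$ and regard it as a function of $w=\log f(z)$. It is
then harmonic off a family of slits and equals $\psi$ on them. The Euler--Lagrange
equations say that its gradient stays bounded at the tips of the slits, which is the
smooth fit condition of a free boundary problem. The convexity of
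$t\mapsto t^{q/p}$ upgrades this condition at the tips to the full set of
inequalities of the obstacle problem. Since that problem is convex, it has only one
solution. The general idea of encoding a sharp inequality in a boundary value problem
is familiar from Burkholder's work on martingales \cite{Burk}.

The exponents $0<p<q<\infty$ are fixed from now on, and $r$ stands for either of them.

\section{From local maxima to a single high arch: Proof of Lemma~\ref{lem:arch}}
\label{sec:local}

We treat the line and the circle together, letting $N=\infty$ stand for the line. If
$N=\infty$, we set $X\coloneqq\R$, $\cP\coloneqq PW^p$, and $s(z)\coloneqq z$. If
$N<\infty$, we set
\[
 X\coloneqq\R/N\Z,\qquad
 \cP\coloneqq\{e^{-i\pi z}P(e^{2\pi iz/N}):\deg P\le N\},\qquad
 s(z)\coloneqq\frac N\pi\sin\frac{\pi z}N .
\]
In the latter case, $\cP$ consists of the entire functions of type at most $\pi$ with
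$f(z+N)=(-1)^Nf(z)$, and the maxima in Lemma~\ref{lem:arch} are to be counted in $X$.
Integrals and norms are taken over $X$ with respect to Lebesgue measure, and $\cP$
has the topology of $L^p$. The kernel $k\coloneqq s'/s$ is odd, $k'=-s^{-2}$, and
\begin{equation}\label{eq:addition}
 k(x-a)k(x-b)=k(a-b)\{k(x-a)-k(x-b)\}-\pi^2/N^2 .
\end{equation}

We need some classical facts about a nonzero $f$ in $PW^p$; see
\cite[Lectures 7, 17, and 20]{Levin}. The Plancherel--P\'olya inequality
$\int|f(x+iy)|^p\dd x\le e^{p\pi|y|}\|f\|_p^p$, subharmonicity, and Cauchy's estimate
give
\begin{equation}\label{eq:PP}
 \sum_{n\in\Z}\max_{|x-n|\le2}\big(|f(x)|^p+|f'(x)|^p\big)\le C\|f\|_p^p .
\end{equation}
In particular, $f(x)\to0$ as $x\to\pm\infty$, and
$|f(z)|\le C\|f\|_pe^{\pi|\im z|}$. If a real entire function of type exactly $\pi$ is
bounded on $\R$ and has only real zeros, then its zeros have density $1$ on each
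half-axis, and the function is the locally uniform limit of constant multiples of
the polynomials $\prod_{|t|<R}(z-t)$ formed from its zeros.

We write
\[
 Q(f)\coloneqq\log\|f\|_q-\log\|f\|_p .
\]

\begin{lemma}\label{lem:exist}
The functional $Q$ attains its supremum on $\cP\setminus\{0\}$.
\end{lemma}

\begin{proof}
Only the case $N=\infty$ needs proof. Let $\|f_n\|_p=1$ and
$\|f_n\|_q\to M\coloneqq\sup e^Q$. Since $\|f_n\|_q^q\le\|f_n\|_\infty^{q-p}$, we may
translate so that $|f_n(0)|$ is bounded below. A subsequence converges locally
uniformly to some $f\ne0$ in $PW^p$. Put $\theta\coloneqq\|f\|_p^p\in(0,1]$. The
Brezis--Lieb lemma \cite{BL} states that
$\|f_n\|_r^r=\|f\|_r^r+\|f_n-f\|_r^r+o(1)$. Hence
\[
 M^q\le\|f\|_q^q+M^q(1-\theta)^{q/p}\le M^q\{\theta^{q/p}+(1-\theta)^{q/p}\}.
\]
As $q/p>1$, this forces $\theta=1$ and $\|f\|_q=M$.
\end{proof}

For a normalized $f$, we use the notation
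\begin{equation}\label{eq:notation}
 Z\coloneqq\int|f|^p=\int|f|^q,\qquad
 u\coloneqq\frac{|f|^p}p-\frac{|f|^q}q,\qquad W\coloneqq|f|^p-|f|^q,
\end{equation}
and $\langle R\rangle_r\coloneqq Z^{-1}\int|f|^rR$. Thus $\int W=0$,
$u=\psi(\log|f|)$, and $W=\psi'(\log|f|)$.

\subsection{The zeros of a local maximizer}
In this subsection, $f$ is a normalized local maximizer of $Q$.

\begin{lemma}\label{lem:real}
If $g\in\cP$ and $|g|=|f|$ on $\R$, then $g/f$ is constant. Consequently, $f$ is a
constant times a real entire function of type exactly $\pi$ with only real zeros.
\end{lemma}

\begin{proof}
The function $R\coloneqq g/f$ is unimodular, so $Q(f(1+\eps R))$ is a smooth function
of the complex variable $\eps$ near $0$. Its gradient vanishes at $0$, which means
that $\langle R\rangle_p=\langle R\rangle_q\eqqcolon\mu$. Then
$\langle R-\mu\rangle_r=0$, and at $\eps=0$ we get
\[
 \Delta_\eps\log\|f(1+\eps(R-\mu))\|_r=r\langle|R-\mu|^2\rangle_r=r(1-|\mu|^2).
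\]
The Laplacian of $Q(f+\eps(g-\mu f))$ at $0$ is therefore $(q-p)(1-|\mu|^2)$. It
cannot be positive at a local maximum. Hence $|\mu|=1$, and $R$ is constant.

The choice $g(z)=\overline{f(\bar z)}$ shows that $f$ is a constant times a real
function. A nonreal zero $\zeta$ is ruled out by
$g(z)=f(z)s(z-\bar\zeta)/s(z-\zeta)$, and type $\sigma<\pi$ is ruled out by
$g(z)=e^{i(\pi-\sigma)z}f(z)$. For $N<\infty$, the last function is in $\cP$ because
$\pi-\sigma$ is a multiple of $2\pi/N$.
\end{proof}

We may thus assume that $f$ is real. As in \cite[Lemma~3.1]{BCOS}, the first
variation gives an orthogonality relation:
\begin{equation}\label{eq:first}
 \int WR=0\qquad\text{if $R$ is real, $fR\in\cP$, and $|f|^pR\in L^1$.}
\end{equation}
Indeed, $\big||1+t|^r-1\big|\le C(|t|+|t|^{\max(1,r)})$. By dominated convergence,
$\int|f|^r|1+\eps R|^r$ therefore has derivative $r\int|f|^rR$ at $\eps=0$.

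\begin{lemma}\label{lem:simple}
The zeros of $f$ are simple.
\end{lemma}

\begin{proof}
Otherwise we may translate so that $f=s^mg$, where $m\ge2$, $g$ is entire, and
$g(0)\ne0$.

Suppose first that $mp>1$. By \eqref{eq:first}, neither $\langle k\rangle_r$ nor
$\langle k^2\rangle_r$ depends on $r$. For complex $\zeta$ near $0$, the function
$f_\zeta\coloneqq s(\cdot-\zeta)^mg$ lies in $\cP$. The second derivatives of
$|s(x-\zeta)|^{mr}$ with respect to $\re\zeta$ and $\im\zeta$ are
$O(|x-\zeta|^{mr-2})$ near $x=0$, and so they are uniformly integrable there. Thus
$F_r(\zeta)\coloneqq\|f_\zeta\|_r^r$ is of class $C^2$, with
\[
 |\nabla F_r(0)|=mrZ\,|\langle k\rangle_r|,\qquad
 \Delta F_r(0)=m^2r^2Z\langle k^2\rangle_r .
\]
The Laplacian of $Q(f_\zeta)$ at $0$ is then
$m^2(q-p)(\langle k^2\rangle_p-\langle k\rangle_p^2)>0$, a contradiction.

Suppose next that $mp\le1$. We split the zero, as is done for $p=\frac12$ in
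\cite[Lemma~3.2]{BCOS}, and put
\[
 \delta_r(\eps)\coloneqq\|f(1-\eps^2k^2)\|_r^r-\|f\|_r^r,\qquad \eps>0.
\]
If $mr>1$, then $\delta_r(\eps)=O(\eps^2)$ by the proof of \eqref{eq:first}. If
$mr=1$, then the range $|x|\le2\eps$ contributes $O(\eps^2)$, and Taylor's formula on
the remaining range gives
$\delta_r(\eps)=-2r|g(0)|^r\eps^2\log(1/\eps)+O(\eps^2)$. If $mr<1$, we substitute
$x=\eps t$ and use dominated convergence, with majorant
$C|t|^{mr}\min(t^{-2},|t|^{-2r})$, to get
\[
 \frac{\delta_r(\eps)}{\eps^{mr+1}}\longrightarrow
 |g(0)|^r\int_\R\big(|t|^{(m-2)r}|t-1|^r|t+1|^r-|t|^{mr}\big)\dd t .
\]
By the arithmetic--geometric mean inequality, this integral is strictly less than
\[
 \frac1m\int_\R\big(|t-1|^{mr}+|t+1|^{mr}-2|t|^{mr}\big)\dd t=0 .
\]
It follows that $\delta_p(\eps)<0$ for small $\eps$ and that
$\delta_q(\eps)=o(|\delta_p(\eps)|)$. Hence $Q(f(1-\eps^2k^2))>Q(f)$ for small
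$\eps$, which is again a contradiction.
\end{proof}

\subsection{An identity for Cauchy transforms}
We call a normalized real function $f\in\cP$ \emph{stationary} if it has type exactly
$\pi$, its zeros $\cdots<t_{-1}<t_0<t_1<\cdots$ are real and simple, and
\begin{equation}\label{eq:stationary}
 \int W(x)k(x-t_j)\dd x=0,\qquad j\in\Z .
\end{equation}
By Lemmas~\ref{lem:real} and~\ref{lem:simple} and \eqref{eq:first}, every real
normalized local maximizer is stationary.

Let $f$ be stationary. Then
\[
 L(z)\coloneqq\frac{f'(z)}{f(z)}=\sum_jk(z-t_j),
\]
where we sum over a period if $N<\infty$, and over $|t_j|<R$ with $R\to\infty$ if
$N=\infty$. Since $L'<0$ between the zeros, $f$ has exactly one critical point $c_j$
in $(t_j,t_{j+1})$, and $f''(c_j)\neq0$. We put
\[
 y_j\coloneqq\log|f(c_j)| .
\]
For a real bounded $g\in L^1(X)$ and $z$ in the upper half-plane $\HH$, let
\[
 \cK g(z)\coloneqq\frac1\pi\int g(x)k(x-z)\dd x .
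\]
Then $\im\cK g$ is the Poisson integral of $g$, and $\cK g$ continues analytically
across every interval on which $g$ is real analytic. If $g(x)-g(c)=O((x-c)^2)$, then
\begin{equation}\label{eq:boundary}
 -\pi(\cK g)'(c)=\int\frac{g(c)-g(x)}{s(x-c)^2}\dd x .
\end{equation}
To see this, use $\int s(x-z)^{-2}\dd x=0$, and let $z=c+iy$ tend to $c$.

\begin{lemma}\label{lem:identity}
If $f$ is stationary, then
\begin{equation}\label{eq:identity}
 (\cK u)'=L\,\cK W\qquad\text{in }\HH .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:addition},
\[
 \{L(x)-L(z)\}k(x-z)=\sum_j\big\{k(t_j-z)k(x-t_j)-\pi^2/N^2\big\}.
\]
We multiply by $W(x)$ and integrate term by term. Each term gives zero, by
\eqref{eq:stationary} and $\int W=0$. Since $u$ is locally absolutely continuous with
$u'=WL$, we obtain
\[
 L(z)\cK W(z)=\frac1\pi\int u'(x)k(x-z)\dd x=(\cK u)'(z).
\]

To justify the termwise integration when $N=\infty$, we check that
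\[
 \sum_j\frac1{1+|t_j|}\int_\R\frac{|f(x)|^p}{|x-t_j|}\dd x<\infty .
\]
We use only that $[-R,R]$ contains $O(1+R)$ zeros. The range $|x-t_j|\le1$
contributes at most $C\max_{|x-t_j|\le1}|f'|^p$ to the $j$th integral, and
$\sum_{t_j\in[n,n+1]}(1+|t_j|)^{-1}$ is bounded in $n$. So this part is finite by
\eqref{eq:PP}. For the rest, it suffices that
\[
 \sum_{j:\,|x-t_j|>1}\frac1{(1+|t_j|)|x-t_j|}
\]
be bounded in $x$. There are $O(1+|x|)$ terms with $|t_j|\le2|x|+2$, each at most
$2/(1+|x|)$, and the other terms are at most $2/t_j^2$.
\end{proof}

We will twice use the strict convexity of $t\mapsto t^{q/p}$, in the form
\begin{equation}\label{eq:convex}
 \frac{b^q-a^q}q-a^{q-p}\,\frac{b^p-a^p}p>0,\qquad a>0,\quad b\ge0,\quad b\ne a .
\end{equation}

\begin{lemma}\label{lem:sign}
If $f$ is stationary, then the number
\begin{equation}\label{eq:bj}
 b_j\coloneqq-\frac\pi r(\cK|f|^r)'(c_j)
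 =\frac1r\int\frac{|f(c_j)|^r-|f(x)|^r}{s(x-c_j)^2}\dd x
\end{equation}
is the same for $r=p$ and $r=q$, and $b_jy_j>0$. In particular, $y_j\ne0$.
\end{lemma}

\begin{proof}
Since $L(c_j)=0$, \eqref{eq:identity} gives $(\cK u)'(c_j)=0$, which is the first
assertion. Now \eqref{eq:convex} with $a=|f(c_j)|$ and $b=|f(x)|$ gives
$-b_j+e^{(q-p)y_j}b_j>0$.
\end{proof}

\subsection{The second variation is diagonal}

\begin{lemma}\label{lem:hessian}
Let $f$ be stationary, let $c_j$, $j\in J$, be finitely many critical points that are
distinct in $X$, and let $\alpha_j$ be real numbers. There is a continuous curve
$\eps\mapsto f_\eps$ in $\cP$, defined for real $\eps$ near $0$, such that $f_0=f$,
the functions $Z_r(\eps)\coloneqq\|f_\eps\|_r^r$ are smooth, and
\begin{equation}\label{eq:hessian}
 \frac{Z_r'(0)}r=\sum_{j\in J}\alpha_jb_j,\qquad
 \frac{Z_q''(0)}q-\frac{Z_p''(0)}p=(q-p)\sum_{j\in J}\alpha_j^2\,|L'(c_j)|\,b_j .
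\end{equation}
\end{lemma}

\begin{proof}
We first construct the curve. Let $\mathcal B$ be the space of real functions in $\cP$
if $N<\infty$, and the space of real entire functions of type at most $\pi$ that are
bounded on $\R$ if $N=\infty$. This is a Banach space in the supremum norm, and
differentiation is bounded on it by Bernstein's inequality. Every $g$ near $f$ has a
critical point $c_j(g)$ near $c_j$ that depends smoothly on $g$. The map
$g\mapsto k(\cdot-c_j(g))g'$ takes values in $\mathcal B$ and is smooth. This is clear
for $N<\infty$, and for $N=\infty$ it follows from the formula
$g'(x)/(x-c)=\int_0^1g''(c+t(x-c))\dd t$, where $c=c_j(g)$. We may therefore solve
the ordinary differential equation
\begin{equation}\label{eq:flow}
 \partial_\eps f_\eps=-v_\eps f_\eps',\qquad
 v_\eps(z)\coloneqq\sum_{j\in J}\alpha_jk(z-c_j(\eps)),\qquad f_0=f,
\end{equation}
in $\mathcal B$ for small $|\eps|$. Here $c_j(\eps)\coloneqq c_j(f_\eps)$.

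Next we justify differentiation of integrals of $g_\eps\coloneqq|f_\eps|^r$. Let
$\chi$ be a smooth cutoff that equals $1$ near the points $c_j$, $j\in J$, and has
compact support in $\{f\ne0\}$. Then $\chi g_\eps$ is smooth in $(\eps,x)$. Away from
these points, $v_\eps$ and all its derivatives are bounded, and its flow $\phi_\eps$
satisfies $f_\eps\circ\phi_\eps=f$. Hence, if $\theta$ and all its derivatives are
bounded, then for small $|\eps|$
\[
 \int(1-\chi)\theta g_\eps
 =\int\big((1-\chi)\theta\big)(\phi_\eps(x))\,\phi_\eps'(x)\,|f(x)|^r\dd x,
\]
where the last integrand is taken to be zero near the $c_j$. It follows that
$f_\eps\in\cP$ and that $Z_r$ is smooth. Pointwise continuity and continuity of $Z_p$
then give continuity of the curve in $L^p$. The same decomposition shows that
$\cK g_\eps(z)$ is smooth in $(\eps,z)$ for $z$ near $c_j$ in the closed upper
half-plane, and that
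\begin{equation}\label{eq:transport}
 \frac{\mathrm d}{\mathrm d\eps}\int\theta g_\eps=-\int\theta v_\eps g_\eps' .
\end{equation}
When $N=\infty$, integrals containing $g_\eps'$ or $u'$ are understood as improper
integrals.

We take $\theta=1$ in \eqref{eq:transport}, integrate by parts, and use
\eqref{eq:boundary}:
\begin{equation}\label{eq:Zprime}
 Z_r'(\eps)=-\sum_{j\in J}\alpha_j\int k(x-c_j(\eps))g_\eps'(x)\dd x
 =-\pi\sum_{j\in J}\alpha_j(\cK g_\eps)'(c_j(\eps)).
\end{equation}
This gives the first formula in \eqref{eq:hessian}. The same integration by parts
shows that $\int k(x-c_j)u'(x)\dd x=\pi(\cK u)'(c_j)=0$.

Now let $u_\eps\coloneqq|f_\eps|^p/p-|f_\eps|^q/q$, and take $\theta=k(\cdot-z)$ with
$z\in\HH$. Using \eqref{eq:addition}, the identity just obtained, $\int u'=0$, and
finally \eqref{eq:identity}, we find that
\[
 \partial_\eps\cK u_\eps\big|_{\eps=0}=-v_0\,(\cK u)'=-h\,\cK W,
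 \qquad h\coloneqq v_0L .
\]
The function $h$ is analytic at $c_j$, and $h(c_j)=\alpha_jL'(c_j)$. By
\eqref{eq:flow}, the derivative of $f_\eps'/f_\eps$ at $\eps=0$ is $-h'$, and so
$c_j'(0)=h'(c_j)/L'(c_j)$. By \eqref{eq:identity}, we also have
$(\cK u)''(c_j)=L'(c_j)\cK W(c_j)$. Therefore
\[
 \frac{\mathrm d}{\mathrm d\eps}(\cK u_\eps)'(c_j(\eps))\Big|_{\eps=0}
 =-(h\,\cK W)'(c_j)+h'(c_j)\cK W(c_j)
 =-\alpha_jL'(c_j)(\cK W)'(c_j).
\]
Since $\pi(\cK W)'(c_j)=(q-p)b_j$ by \eqref{eq:bj}, and $L'(c_j)<0$, the second formula
in \eqref{eq:hessian} follows on differentiating \eqref{eq:Zprime}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:arch}]
We may assume that $f$ is real and hence stationary. No $y_j$ vanishes, by
Lemma~\ref{lem:sign}, and some $y_j$ is positive, because $\int W=0$. Suppose that
$y_i>0$ and $y_j>0$, with $c_i\ne c_j$ in $X$. Then $b_i>0$ and $b_j>0$. We apply
Lemma~\ref{lem:hessian} with $\alpha_i=b_j$ and $\alpha_j=-b_i$. Then
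$Z_p'(0)=Z_q'(0)=0$, and so
\[
 \frac{\mathrm d^2}{\mathrm d\eps^2}Q(f_\eps)\Big|_{\eps=0}
 =\frac1Z\Big(\frac{Z_q''(0)}q-\frac{Z_p''(0)}p\Big)>0 .
\]
This is impossible at a local maximum.
\end{proof}

\section{An obstacle argument}\label{sec:obstacle}

\subsection{The comb of a stationary function}
Let $f$ be any stationary function, with its sign chosen so that $f(c_0)>0$. Let
$\omega$ be the branch of $\log f$ in $\HH$ with $\omega(c_0)=y_0$. Then
$\im\omega=-\pi j$ on $(t_j,t_{j+1})$. We put
\[
 \ell_j\coloneqq\R-i\pi j,\qquad \gamma_j\coloneqq(-\infty,y_j]-i\pi j,\qquad
 \Omega\coloneqq\CC\setminus\bigcup_{j\in\Z}\gamma_j,\qquad
 \Sigma\coloneqq\bigcup_{j:\,y_j>0}\ell_j .
\]
The MacLane--Vinberg comb representation (see \cite{EY}) states that \emph{$\omega$
maps $\HH$ conformally onto $\Omega$}. In our situation it is obtained by applying
the Schwarz--Christoffel formula to the polynomials $\prod_{|t_j|<R}(z-t_j)$, whose
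logarithms map $\HH$ onto slit strips, and then using Carath\'eodory's kernel theorem.

The boundary correspondence can be read off from $\omega'=L$. The intervals
$(t_j,c_j)$ and $(c_j,t_{j+1})$ are mapped diffeomorphically onto the two sides of
$\gamma_j$. Since $L$ has a simple zero at $c_j$, a half-neighborhood of $c_j$ is
mapped onto a slit neighborhood of the tip of $\gamma_j$.

We define $V_f$ on $\CC$ by
\begin{equation}\label{eq:Vf}
 V_f(\omega(z))\coloneqq\im\cK u(z)\quad(z\in\HH),\qquad
 V_f\coloneqq\psi\quad\text{on }\CC\setminus\Omega .
\end{equation}
Since $u=\psi(\log|f|)$, the function $V_f$ is bounded and continuous on $\CC$ and
harmonic in $\Omega$. If $N<\infty$, it has period $i\pi N$. The identity
\eqref{eq:identity} says that the derivative of $\cK u$ with respect to
$w=\omega(z)$ is $\cK W$. In other words,
\begin{equation}\label{eq:gradient}
 (\partial_\eta V_f+i\,\partial_\xi V_f)(\omega(z))=\cK W(z).
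\end{equation}
The right-hand side is analytic across $(t_j,t_{j+1})$. Hence $V_f$ is locally
Lipschitz, its gradient extends continuously to each side of each slit, and the two
extensions have the same limit at the tip.

\subsection{A differential inequality}
The next lemma is where information at the tips becomes global.

\begin{lemma}\label{lem:inequalities}
Let $f$ be stationary.
\begin{enumerate}
\item[(a)] We have $V_f<\psi$ on $\Gamma\cap\Omega$ and $V_f>\psi$ on
$\Sigma\cap\Omega$.
\item[(b)] The distribution $\Delta V_f$ is a locally finite measure carried by the
slits. It is nonnegative off $\Sigma$ and nonpositive off $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $z\in\HH$, and put $\xi\coloneqq\re\omega(z)$ and $a\coloneqq e^\xi$. Then
$\psi'(\xi)=a^p-a^q$ and $\psi''(\xi)=pa^p-qa^q$, and multiplying out we find that on
$\R$
\[
 \psi'(\xi)\{W-\psi'(\xi)\}-\psi''(\xi)\{u-\psi(\xi)\}
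 =-(q-p)a^p\Big\{\frac{|f|^q-a^q}q-a^{q-p}\,\frac{|f|^p-a^p}p\Big\}.
\]
By \eqref{eq:convex}, this is negative almost everywhere. We take its Poisson integral
at $z$. With $D\coloneqq V_f-\psi$, \eqref{eq:Vf} and \eqref{eq:gradient} give
\begin{equation}\label{eq:diffineq}
 \psi'\,\partial_\xi D-\psi''D<0\qquad\text{in }\Omega .
\end{equation}
Thus $D/\psi'$ is strictly decreasing along every horizontal segment in
$\Omega\setminus i\R$. Note that $\psi'(\xi)>0$ for $\xi<0$ and $\psi'(\xi)<0$ for
$\xi>0$.

On $\ell_j$, the quotient $D/\psi'$ vanishes at the tip, because $y_j\ne0$. If
$y_j<0$, it is therefore negative for $y_j<\xi<0$, and so $D<0$ there. At $\xi=0$ we
get $D<0$ directly from \eqref{eq:diffineq}, since $\psi'(0)=0$ and $\psi''(0)<0$. If
$y_j>0$, the quotient is negative for all $\xi>y_j$, and so $D>0$ there. This
proves (a).

Since $\nabla V_f$ is locally bounded, Green's formula shows that $\Delta V_f$ has no
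mass at the tips and equals $\sigma_j(\xi)\dd\xi$ on $\gamma_j$, where
\[
 \sigma_j(\xi)\coloneqq\lim_{\delta\downarrow0}
 \frac{D(\xi-i\pi j+i\delta)+D(\xi-i\pi j-i\delta)}\delta,\qquad \xi<y_j,
\]
is the jump of $\partial_\eta V_f$. This jump tends to $0$ as $\xi\uparrow y_j$. Being
a limit of decreasing functions, $\sigma_j/\psi'$ is nonincreasing on
$(-\infty,y_j)$ if $y_j<0$, and on $(0,y_j)$ if $y_j>0$. Hence $\sigma_j/\psi'\ge0$
on these intervals, which proves (b).
\end{proof}

\subsection{The Dirichlet principle}
Let $\mathcal M\coloneqq\CC$ if $N=\infty$ and $\mathcal M\coloneqq\CC/i\pi N\Z$
otherwise. Admissible functions are now functions on $\mathcal M$, and
$\|\cdot\|$ denotes the norm of $L^2(\mathcal M)$.

\begin{lemma}\label{lem:dirichlet}
Let $f$ be stationary, and suppose that $c_0$ is its only critical point in $X$ at
which $|f|>1$. Then $V_f$ is the unique admissible function with least Dirichlet
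integral, and its contact set is $\bigcup_j\gamma_j$.
\end{lemma}

\begin{proof}
Write $V=V_f$. By assumption, $\Sigma$ is the real axis in $\mathcal M$. By
Lemma~\ref{lem:inequalities}(a), $V$ satisfies \eqref{eq:obstacles} and has the stated
contact set.

Let $U$ be admissible. Such functions exist; an example is
$\max(\psi,0)\max(1-\dist(\cdot,\Sigma),0)$. We claim that $(U-V)\Delta V\le0$ as a
measure. On the slits off $\Sigma$, we have $U\le\psi=V$ and $\Delta V\ge0$. On
$(0,y_0]$, we have $U\ge\psi=V$ and $\Delta V\le0$. On $(-\infty,0]$, we have
$U=\psi=V$. This proves the claim.

Both the plane and the cylinder carry compactly supported Lipschitz functions
$0\le\chi_n\le1$ with $\chi_n\to1$ pointwise and $\|\nabla\chi_n\|\to0$. The function
$\chi_n^2(U-V)$ is continuous and compactly supported, and its gradient is in $L^2$.
By mollification, we may test $\Delta V$ against it. We get
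$\iint\nabla V\cdot\nabla(\chi_n^2(U-V))\ge0$, and hence
\[
 \|\chi_n\nabla V\|^2\le\iint\chi_n^2\,\nabla V\cdot\nabla U
 +2\sup|U-V|\,\|\chi_n\nabla V\|\,\|\nabla\chi_n\| .
\]
By the Cauchy--Schwarz inequality and Fatou's lemma, $\nabla V\in L^2$, so $V$ is
admissible. Letting $n\to\infty$, we then get $\iint\nabla V\cdot\nabla(U-V)\ge0$,
that is,
\[
 \|\nabla U\|^2\ge\|\nabla V\|^2+\|\nabla(U-V)\|^2 .
\]
Since $U=V$ on $(-\infty,0]$, the last term vanishes only if $U=V$.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:main}, \ref{thm:constant},
and~\ref{thm:circle}}
We begin with uniqueness. Let $f$ and $g$ be local maximizers of $Q$. By
Lemma~\ref{lem:arch}, after translation and scalar multiplication both satisfy the
hypothesis of Lemma~\ref{lem:dirichlet}, with $c_0=0$ and a positive value at $0$.
That lemma shows that $V_f=V_g$, and so $f$ and $g$ have the same comb $\Omega$.
Then $A\coloneqq\omega_g^{-1}\circ\omega_f$ is an automorphism of $\HH$, and
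$f=g\circ A$. It sends the $j$th critical point of $f$ to the $j$th critical point of
$g$ for every $j$. It therefore fixes $0$ and $\infty$, and so $A(z)=\rho z$ with
$\rho>0$. Both functions have type exactly $\pi$, whence $\rho=1$ and $f=g$.

A global maximizer exists by Lemma~\ref{lem:exist}. The local maximizers are thus
exactly the nonzero multiples of the translates of $f$, and they are all global.
Taking $g(z)=f(-z)$, we see that $f$ is even, and so $y_{-j}=y_j$. For $N=\infty$, we
set $\varphi_{p,q}\coloneqq f/f(0)=e^{\omega-y_0}$. This function has the stated
product representation, with $\tau_n\sim n$. Hence
\begin{equation}\label{eq:Linfty}
 L(iy)=-i\sum_{n\ge1}\frac{2y}{y^2+\tau_n^2}\longrightarrow-i\pi,
 \qquad y\to+\infty,
\end{equation}
and $\omega(iy)$ is real and asymptotic to $\pi y$. The same holds for $N<\infty$, in
which case $f$ has $N$ simple zeros in each period.

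We turn to the constants. By \eqref{eq:Vf}, $V_f(\omega(iy))$ is the Poisson integral
of $u$ at $iy$, and $\int u=(1/p-1/q)Z$. Letting $y\to+\infty$, we get
\[
 \xi V_f(\xi)\to\Big(\frac1p-\frac1q\Big)Z\quad(N=\infty),\qquad
 V_f(\xi)\to\Big(\frac1p-\frac1q\Big)\frac ZN\quad(N<\infty)
\]
as $\xi\to+\infty$. On the other hand, $\|f\|_q/\|f\|_p=Z^{1/q-1/p}$. Thus
$\mathscr C_{p,q}=1/Z$ and, after normalizing the measure on the circle,
$\mathscr C_{p,q}(N)=N/Z$. This proves \eqref{eq:constant} and \eqref{eq:constantN}.

It remains to show that $y_{j+1}<y_j$ for $j\ge1$ when $N=\infty$. We compare
$V=V_f$ with its reflection
\[
 V^*(w)\coloneqq V(\bar w-i\pi(2j+1))
\]
in the half-plane $G\coloneqq\{\eta>-\pi(j+\frac12)\}$. The two functions agree on
$\partial G$, and the reflection preserves $\Gamma$ and $\psi$. It sends $\Sigma=\R$
to $\ell_{2j+1}$, which lies outside $G$. Hence $V^*$ is subharmonic in $G$ by
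Lemma~\ref{lem:inequalities}(b). On $\Gamma\setminus\Omega$ we have
$V^*\le\psi=V$, and off this closed set $V$ is superharmonic. It follows that
$\max(V^*-V,0)$ is a bounded subharmonic function in $G$ with boundary values $0$.
Thus $V^*\le V$ in $G$.

Suppose that $y_{j+1}\ge y_j$. At the point $y_{j+1}-i\pi j$ of $\Gamma$, we have
$V\ge V^*=\psi$, and so $y_{j+1}=y_j$ by Lemma~\ref{lem:inequalities}(a). Then
$(V-V^*)\circ\omega$ is nonnegative and harmonic in a half-disc centered at $c_j$. It
is $O(|z-c_j|^2)$, because $V-V^*$ is locally Lipschitz and vanishes at the tip. By
Hopf's lemma, it vanishes identically. Both $V$ and $V^*$ are harmonic in the
intersection of $\Omega$ with its reflection, which is connected and dense, and so
$V=V^*$ everywhere. But $V^*(0)<\psi(0)=V(0)$ by Lemma~\ref{lem:inequalities}(a).
This contradiction completes the proof of the three theorems. \qed

\section{Decay and several variables}

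\begin{proof}[Proof of Corollary~\ref{cor:decay}]
By homogeneity, we may replace $\varphi_{p,q}$ by its normalized multiple $f$. Put
$E\coloneqq\int u=(1/p-1/q)\|f\|_p^p$. Then $(\cK u)'(iy)\sim-E/(\pi y^2)$ as
$y\to+\infty$, and so \eqref{eq:identity} and \eqref{eq:Linfty} give
$\cK W(iy)\sim-iE/(\pi^2y^2)$. Since $\int W=0$, it follows that
\[
 \frac1\pi\int_\R\frac y{x^2+y^2}\,x^2W(x)\dd x=-y^2\im\cK W(iy)
 \longrightarrow\frac E{\pi^2}.
\]
We may replace $W$ by $|f|^p$ here, because $W=(1+o(1))|f|^p$ at infinity and bounded
intervals contribute $O(1/y)$. The Tauberian theorem for Stieltjes transforms
\cite[Theorem~1.7.4]{BGT}, in the variable $x^2$, states that if the Poisson integral
of an even function $g\ge0$ tends to $A$ along the imaginary axis, then
$T^{-1}\int_0^Tg\to A$. We apply it to $g(x)=x^2|f(x)|^p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cube}]
We use induction on $d$, the case $d=1$ being Theorem~\ref{thm:main}. Write
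$f=f(x,y)$ with $x\in\R$ and $y\in\R^{d-1}$, and put
$M\coloneqq\mathscr C_{p,q}^{1/p-1/q}$. Almost every section of $f$ is in $L^p$. The
case $d=1$, Minkowski's integral inequality with exponent $q/p$, and the induction
hypothesis give
\[
 \|f\|_q\le M\big\|\|f\|_{L^p_x}\big\|_{L^q_y}
 \le M\big\|\|f\|_{L^q_y}\big\|_{L^p_x}\le M^d\|f\|_p .
\]
The stated products give equality. Conversely, suppose that equality holds and
$f\ne0$. Equality in the first step means that
$f(x,y)=c(y)\varphi_{p,q}(x-a(y))$ for almost every $y$. Since $q/p>1$, equality in
the second step means that $|f|$ is almost everywhere a function of $x$ times a
function of $y$. As $|\varphi_{p,q}|$ attains its maximum only at $0$, $a(y)$ equals
a constant $a_1$ for almost every $y$ with $c(y)\ne0$. By continuity,
$f(x,y)=\varphi_{p,q}(x-a_1)f(a_1,y)$. The second factor is then extremal in $d-1$
variables, and the induction hypothesis applies to it.
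\end{proof}

\end{document}
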